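\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\check{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\z}{\zeta}

\begin{document}

\title[Radial weights and the Bloch space]{Radial Bergman projections and the Bloch space: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pel\'aez and R\"atty\"a determined the radial weights $\om$ for which the image of $L^\infty$ under the Bergman projection $P_\om$ is contained in, contains, or equals the Bloch space, together with the corresponding dualities for $A^1_\om$. We give short self-contained proofs of these three theorems. Boundedness comes from one application of the Cauchy--Schwarz inequality on circles, which replaces the sharp kernel estimates used so far. Surjectivity comes from an explicit right inverse, built from Fej\'er means and reflection in the unit circle, which replaces the theory of coefficient multipliers. Both arguments give explicit constants.
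\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Bergman projection of a standard weight maps $L^\infty$ onto the Bloch space, and this is the usual way to identify the dual of the Bergman space $A^1$ \cite[Chapter~5]{Zhu}. The classical proof relies on a closed formula for the kernel, which a general radial weight does not provide. Pel\'aez and R\"atty\"a \cite{PR21} nevertheless found exactly which radial weights retain each half of this result. Our purpose is to prove their main theorem \cite[Theorem~1]{PR21} and its two companions \cite[Theorems~2 and~3]{PR21} in full, by elementary means. The results of \cite{PR21} on $L^p$-boundedness and on Littlewood--Paley formulas are not treated here.

Let $\Hol(\D)$ be the space of analytic functions in the unit disc $\D$. For $f\in\Hol(\D)$ we write $\widehat f(n)$ for the Maclaurin coefficients, $f_r(z)=f(rz)$ for the dilations, and $M_p(r,f)$ for the normalized $L^p$-mean on the circle $|z|=r$. The Bloch space $\B$ is defined by the norm
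$$
\|f\|_\B=|f(0)|+\sup_{z\in\D}(1-|z|^2)|f'(z)|,
$$
and $\B_0$ is its subspace where $(1-|z|^2)f'(z)\to0$ as $|z|\to1^-$.

By a radial weight we mean a nonnegative $\om\in L^1([0,1))$ whose tails $\omg(r)=\int_r^1\om(s)\,ds$ are positive for all $0\le r<1$. Put $d\mu(\z)=\om(|\z|)\,dA(\z)$, where $dA$ is normalized area measure, and let $L^p_\om=L^p(\mu)$ and $A^p_\om=L^p_\om\cap\Hol(\D)$. We use the moments in two normalizations,
$$
\om_x=\int_0^1s^x\om(s)\,ds,\qquad m_x=\int_\D|\z|^{2x}\,d\mu(\z)=2\om_{2x+1},\qquad x\ge0.
$$
Both decrease in $x$. Since $m_n\ge2r^{2n+1}\omg(r)$ for each $r<1$, the series $B(w)=\sum_{n=0}^\infty w^n/m_n$ converges in $\D$. The Bergman projection of $h\in L^1_\om$ is
\begin{equation}\label{eq:P}
P_\om(h)(z)=\int_\D h(\z)B(z\overline\z)\,d\mu(\z)=\sum_{n=0}^\infty\frac{z^n}{m_n}\int_\D h(\z)\overline\z^{\,n}\,d\mu(\z).
\end{equation}
The $A^2_\om$-pairing of $f,g\in\Hol(\D)$ is
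$$
\langle f,g\rangle_{A^2_\om}=\lim_{r\to1^-}[f,g]_r,\qquad [f,g]_r=\sum_{n=0}^\infty\widehat f(n)\overline{\widehat g(n)}\,m_nr^n.
$$
Here $[f,g]_r$ is the integral $\int_\D f_r\overline g\,d\mu$, computed in polar coordinates with the angular integration first. Any assertion about the pairing includes the existence of the limit.

A radial weight belongs to the class $\DD$ if $\omg(r)\le C\omg\left(\frac{1+r}2\right)$ for some $C\ge1$ and all $0\le r<1$. We measure this property by
$$
\Lambda=\Lambda(\om)=\sup_{n\in\N\cup\{0\}}\frac{m_{n/2}}{m_n}\in[1,\infty].
$$
The equivalences in the first theorem are \cite[Theorem~1]{PR21}. The explicit norm bounds are a by-product of our proof.

\begin{theorem}\label{th:bounded}
For a radial weight $\om$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $P_\om:L^\infty\to\B$ is bounded;
\item[\rm(ii)] there is $C>0$ such that every $L\in(A^1_\om)^\star$ has the form $L=\langle\cdot,g\rangle_{A^2_\om}$ for a unique $g\in\B$, and $\|g\|_\B\le C\|L\|$;
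\item[\rm(iii)] there is $C>0$ such that every $L\in\B_0^\star$ has the form $L=\langle\cdot,g\rangle_{A^2_\om}$ for a unique $g\in A^1_\om$, and $\|g\|_{A^1_\om}\le C\|L\|$;
\item[\rm(iv)] $\om\in\DD$.
\end{itemize}
Moreover, $\Lambda/e\le\|P_\om\|_{L^\infty\to\B}\le5\Lambda^2$.
\end{theorem}

The substantial implication is from (iv) to (i). In \cite{PR21} it is deduced from the sharp estimates \cite[Theorem~1]{PR16} for the integral means of the derivatives of the kernel. The lecture notes \cite{PelNotes} also go through such estimates, and the extension to the ball in \cite{Le} quotes them. The most direct route that we know of is due to Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW}, who recover the required upper estimates from an optimal pointwise bound for the kernel; see also Li and Wang \cite{LW}. In \cite{PRWW} the series $B$ is split at an index depending on $w$, and its tail is multiplied by $(1-w)^N$, with $N$ depending on the weight. The resulting $N$-th differences of $1/m_n$ are controlled by Fa\`a di Bruno's formula, and the boundary terms by induction on $N$.

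Theorem~\ref{th:bounded} needs much less. We keep the idea of multiplying by $1-w$, but do it only once, whatever the weight, and do not split the series. The factor is removed again by the Cauchy--Schwarz inequality, as in the classical inequalities of Carlson and Beurling. This gives
\begin{equation}\label{eq:intro}
\rho M_1(\rho,B')\le(1+\Lambda)\bigl(B(\rho)-B(0)\bigr).
\end{equation}
The point is to leave the right-hand side as a power series, and not to determine its size. When it is integrated against $\mu$ term by term, the quotients $m_{n/2}/m_n$ appear, and only a geometric series remains.

The opposite inclusion is governed by the class $\M$ of radial weights such that $\om_x\ge C\om_{Kx}$ for some $C,K>1$ and all $x\ge1$. The next result is \cite[Theorem~2]{PR21}.

\begin{theorem}\label{th:onto}
For a radial weight $\om$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] there is $C>0$ such that every $f\in\B$ equals $P_\om(h)$ for some $h\in L^\infty$ with $\|h\|_{L^\infty}\le C\|f\|_\B$;
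\item[\rm(ii)] there is $C>0$ such that $|\langle f,g\rangle_{A^2_\om}|\le C\|f\|_{A^1_\om}\|g\|_\B$ for all $f\in A^1_\om$ and $g\in\B$;
\item[\rm(iii)] there is $C>0$ such that $|\langle g,f\rangle_{A^2_\om}|\le C\|f\|_{A^1_\om}\|g\|_\B$ for all $f\in A^1_\om$ and $g\in\B_0$;
\item[\rm(iv)] $\om\in\M$.
\end{itemize}
\end{theorem}

The preimage in \cite{PR21} is a weighted fractional derivative; see \cite{Per} for a related method. Its boundedness is derived from auxiliary descriptions of $\M$, smooth polynomial decompositions and the coefficient multipliers of $\B$. We use none of these. A polynomial is its own preimage. We damp it near the circle and compensate for the loss exactly, by a term involving its values at the reflected points $|\xi|^2/\overline\z$. The condition $\om\in\M$ says just that the compensating term is small near the circle too. Such preimages can then be added over the Fej\'er means of $zf'(z)$. For the necessity of $\om\in\M$ we test with lacunary polynomials, as in \cite{PR21}, but one family is enough.

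Finally, $\om\in\Dd$ means that $\omg(r)\ge C\omg\left(1-\frac{1-r}K\right)$ for some $C,K>1$ and all $0\le r<1$, and $\DDD=\DD\cap\Dd$. The two theorems combine to give \cite[Theorem~3]{PR21}.

\begin{theorem}\label{th:both}
For a radial weight $\om$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $P_\om$ maps $L^\infty$ boundedly onto $\B$;
\item[\rm(ii)] the $A^2_\om$-pairing identifies $(A^1_\om)^\star$ with $\B$, with equivalent norms;
\item[\rm(iii)] the $A^2_\om$-pairing identifies $\B_0^\star$ with $A^1_\om$, with equivalent norms;
\item[\rm(iv)] $\om\in\DDD$;
\item[\rm(v)] $\om\in\DD\cap\M$.
\end{itemize}
\end{theorem}

Section~\ref{sec:weights} translates the three classes of weights into conditions on $m_n$. Theorem~\ref{th:bounded} is proved in Section~\ref{sec:bounded}, and Theorems~\ref{th:onto} and~\ref{th:both} in Section~\ref{sec:onto}. Section~\ref{sec:comments} contains two remarks. The proofs use only textbook analysis, and no result from the papers discussed above.

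We write $a\lesssim b$ when $a\le Cb$ with $C$ depending only on $\om$, and $a\asymp b$ when $a\lesssim b\lesssim a$.

\section{Doubling conditions for moments and tails}\label{sec:weights}

The following facts are known, see \cite[Lemma~2.1]{Pel16} and \cite{PR21}. We prove them so that nothing has to be imported. The absorption argument in part (i) is standard and appears, for instance, in \cite[Section~2]{LW}.

\begin{lemma}\label{le:weights}
Let $\om$ be a radial weight. Then
\begin{itemize}
\item[\rm(i)] $\om\in\DD$ if and only if $\Lambda<\infty$;
\item[\rm(ii)] $\om\in\M$ if and only if there is an integer $K\ge2$ such that
\begin{equation}\label{eq:M}
m_{Kn}\le\tfrac12m_n,\quad n\in\N;
\end{equation}
\item[\rm(iii)] $\DDD=\DD\cap\M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Note that $\Lambda=\sup_n\om_{n+1}/\om_{2n+1}$. If $\om\in\DD$, then $\omg(r)\le C\omg(\sqrt r)$ because $\sqrt r\le\frac{1+r}2$. Since $\om_x=\int_0^1\omg(t^{1/x})\,dt$ by Fubini's theorem, we get
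\begin{equation}\label{eq:doubling}
\om_x\le C\om_{2x},\quad x>0.
\end{equation}
Hence $\om_{n+1}\le C\om_{2n+2}\le C\om_{2n+1}$, and $\Lambda\le C$.

Conversely, let $\Lambda<\infty$. If $n\ge2$ and $n+1\le x<n+2$, then $\om_x\le\om_{n+1}\le\Lambda^2\om_{4n+1}\le\Lambda^2\om_{2x}$. For $x<3$ we have $\om_x/\om_{2x}\le\om_0/\om_6$. So \eqref{eq:doubling} holds for some $C\ge1$. Given $x\ge1$, put $r=1-\frac1x$ and $y=x\log(2C)$. Then $r^y\le\frac1{2C}$, and splitting the integral at $r$ gives
$$
\om_{2y}\le r^y\om_y+\omg(r)\le\tfrac12\om_{2y}+\omg(r).
$$
Thus $\om_x\lesssim\om_{2y}\le2\omg(r)$, by a fixed number of applications of \eqref{eq:doubling}. In the other direction, $\omg(r)\le r^{-x}\om_x\le4\om_x$ if $x\ge2$, and $\omg(r)\le(\om_0/\om_2)\om_x$ if $x\le2$. Therefore
\begin{equation}\label{eq:tail}
\om_x\asymp\omg\left(1-\tfrac1x\right),\quad x\ge1.
\end{equation}
Together with \eqref{eq:doubling}, this says that $\om\in\DD$.

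(ii) By iteration, the constant $C$ in the definition of $\M$ can be made arbitrarily large at the cost of increasing $K$. So if $\om\in\M$, there is $K_0>1$ with $\om_x\ge2\om_{K_0x}$ for $x\ge1$. Any integer $K\ge2K_0$ satisfies $2Kn+1\ge K_0(2n+1)$ for $n\in\N$, and \eqref{eq:M} follows. Conversely, \eqref{eq:M} gives $\om_x\ge\om_{2n+1}\ge2\om_{2Kn+1}\ge2\om_{3Kx}$ whenever $n\in\N$ and $n\le x<n+1$.

(iii) For a positive function $u$ on $[1,\infty)$, consider the property that $u(x)\ge Cu(Kx)$ for some $C,K>1$ and all $x\ge1$. By the same iteration, it passes from $u$ to every function comparable to $u$. For $u(x)=\om_x$ it defines $\M$, and for $u(x)=\omg\left(1-\frac1x\right)$ it defines $\Dd$. If $\om\in\DD$, these two functions are comparable by \eqref{eq:tail}.
\end{proof}

\section{$P_\om:L^\infty\to\B$ and the inclusions $(A^1_\om)^\star\subset\B$, $\B_0^\star\subset A^1_\om$}\label{sec:bounded}

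We start with \eqref{eq:intro}, which is the only estimate of the kernel in this paper.

\begin{lemma}\label{le:kernel}
Let $\Lambda<\infty$ and $F(w)=wB'(w)$. Then
$$
M_1(\rho,F)\le(1+\Lambda)\sum_{n=1}^\infty\frac{\rho^n}{m_n},\quad 0\le\rho<1.
$$
\end{lemma}

\begin{proof}
Write $(1-w)F(w)=\sum_{n=1}^\infty b_nw^n$, so that
\begin{equation}\label{eq:b}
b_{k+1}=\frac{k+1}{m_{k+1}}-\frac k{m_k}=\frac1{m_{k+1}}\left(1+\frac{k(m_k-m_{k+1})}{m_k}\right),\quad k\ge0.
\end{equation}
For $0<s<1$ we have $ks^k(1-s^2)\le2s^k\log(1/s^k)\le2/e<1$. Hence
$$
0\le k(m_k-m_{k+1})=\int_\D k|\z|^{2k}(1-|\z|^2)\,d\mu(\z)\le m_{k/2}\le\Lambda m_k,
$$
and so $0<b_n\le(1+\Lambda)/m_n$. Now apply the Cauchy--Schwarz inequality and Parseval's identity to the product of $(1-w)^{-1}$ and $(1-w)F(w)$:
$$
M_1(\rho,F)^2\le\frac1{1-\rho^2}\sum_{n=1}^\infty b_n^2\rho^{2n}\le\frac{(1+\Lambda)^2}{1-\rho}\sum_{n=1}^\infty\frac{\rho^{2n}}{m_n^2}.
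$$
Since $m_k\le m_n$ for $k\ge n$,
$$
\frac1{1-\rho}\sum_{n=1}^\infty\frac{\rho^{2n}}{m_n^2}
=\sum_{n=1}^\infty\sum_{k=n}^\infty\frac{\rho^{n+k}}{m_n^2}
\le\left(\sum_{n=1}^\infty\frac{\rho^n}{m_n}\right)^2,
$$
and the lemma follows.
\end{proof}

The duality statements follow by routine arguments, close to those in \cite{PR21}, for which we record a few facts. Integrating the Maclaurin series of $f_r$ term by term and using \eqref{eq:P}, we obtain
\begin{equation}\label{eq:pair-r}
[f,P_\om(h)]_r=\int_\D f_r\overline h\,d\mu,\quad f\in\Hol(\D),\quad h\in L^\infty,\quad 0<r<1.
\end{equation}
If $f\in A^1_\om$, then $f_r\to f$ in $A^1_\om$ by dominated convergence, since $M_1(s,f-f_r)\le2M_1(s,f)$. Hence
\begin{equation}\label{eq:pair}
\langle f,P_\om(h)\rangle_{A^2_\om}=\int_\D f\overline h\,d\mu,\quad f\in A^1_\om,\quad h\in L^\infty.
\end{equation}
Further, $\langle z^n,g\rangle_{A^2_\om}=m_n\overline{\widehat g(n)}$. So a functional has at most one representing function $g$, which settles all uniqueness claims.

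As for the Bloch space, $\|z^n\|_\B\le2$ and $\|f_r\|_\B\le\|f\|_\B$, and $f_r\to f$ in $\B$ if $f\in\B_0$. Also $|\widehat f(n)|\le e\|f\|_\B$. This is clear for $n\le1$, and otherwise it is Cauchy's estimate for $f'$ on the circle of radius $1-\frac1n$.

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
(iv)$\Rightarrow$(i). By Lemma~\ref{le:weights}, $\Lambda<\infty$. Let $\|h\|_{L^\infty}\le1$. Then $|P_\om(h)(0)|\le1$. The rotation invariance of $\mu$ and Lemma~\ref{le:kernel} give
\begin{align*}
|zP_\om(h)'(z)|&\le\int_\D|F(z\overline\z)|\,d\mu(\z)=\int_\D M_1(|z||\z|,F)\,d\mu(\z)\\
&\le(1+\Lambda)\sum_{n=1}^\infty\frac{m_{n/2}}{m_n}|z|^n\le\Lambda(1+\Lambda)\frac{|z|}{1-|z|}.
\end{align*}
Thus $\|P_\om(h)\|_\B\le1+2\Lambda(1+\Lambda)\le5\Lambda^2$.

(i)$\Rightarrow$(iii). Write $\|P_\om\|=\|P_\om\|_{L^\infty\to\B}$. Given $L\in\B_0^\star$, let
$$
g(z)=\sum_{n=0}^\infty\frac{\overline{L(z^n)}}{m_n}z^n.
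$$
This function is analytic in $\D$ because the numbers $L(z^n)$ are bounded. For $f\in\Hol(\D)$ the Maclaurin series of $f_r$ converges in $\B_0$, so $L(f_r)=[f,g]_r$. Letting $r\to1^-$ shows that $L(f)=\langle f,g\rangle_{A^2_\om}$ for $f\in\B_0$. Moreover, if $\|h\|_{L^\infty}\le1$, then \eqref{eq:pair-r} yields
$$
\left|\int_\D g_r\overline h\,d\mu\right|=\bigl|[P_\om(h),g]_r\bigr|=\bigl|L\bigl((P_\om(h))_r\bigr)\bigr|\le\|P_\om\|\|L\|.
$$
Taking the supremum over $h$ and using Fatou's lemma, we get $\|g\|_{A^1_\om}\le\|P_\om\|\|L\|$. So (iii) holds with $C=\|P_\om\|$.

(iii)$\Rightarrow$(iv). The functional $f\mapsto\widehat f(n)$ has norm at most $e$ on $\B_0$, and it is represented by $g(z)=z^n/m_n$. Hence $m_{n/2}/m_n=\|g\|_{A^1_\om}\le eC$. Therefore $\Lambda\le eC$, and $\om\in\DD$ by Lemma~\ref{le:weights}. With $C=\|P_\om\|$ this is also the lower bound for the norm.

(i)$\Leftrightarrow$(ii). By the Hahn--Banach theorem and \eqref{eq:pair}, each $L\in(A^1_\om)^\star$ equals $\langle\cdot,P_\om(h)\rangle_{A^2_\om}$ for some $h$ with $\|h\|_{L^\infty}=\|L\|$. So (i) implies (ii). Conversely, by \eqref{eq:pair}, each $h\in L^\infty$ defines such a functional, of norm at most $\|h\|_{L^\infty}$. By uniqueness, the function $g$ provided by (ii) is $P_\om(h)$. Hence $\|P_\om(h)\|_\B\le C\|h\|_{L^\infty}$.
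\end{proof}

\section{$\B\subset P_\om(L^\infty)$ and the dualities $(A^1_\om)^\star\simeq\B$, $\B_0^\star\simeq A^1_\om$}\label{sec:onto}

We first construct preimages of polynomials that are small near the circle. If $p$ is a polynomial of degree at most $N$, the maximum principle applied to $w^Np(1/w)$ gives
\begin{equation}\label{eq:growth}
M_\infty(R,p)\le(R/r)^NM_\infty(r,p),\quad 0<r\le R<\infty.
\end{equation}

\begin{lemma}\label{le:preimage}
Assume \eqref{eq:M}, and let $N\in\N$. Every polynomial $p$ of degree at most $N$ equals $P_\om(E_Np)$ for a function $E_Np\in L^\infty$, depending linearly on $p$, such that
$$
|E_Np(\z)|\le(1-|\z|^{2N})|p(\z)|+4KN(1-|\z|)|\z|^NM_\infty(1,p),\quad 0<|\z|<1.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:M}, the nonnegative radial function
$$
\varphi(\z)=\frac{|\z|^{2N}-|\z|^{2KN}}{m_N-m_{KN}}
$$
satisfies $\int_\D\varphi\,d\mu=1$ and $\varphi(\z)\le4KN(1-|\z|)|\z|^{2N}/m_N$. Define
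$$
E_Np(\z)=(1-|\z|^{2N})p(\z)+\varphi(\z)\int_\D p\left(\frac{|\xi|^2}{\overline\z}\right)|\xi|^{2N}\,d\mu(\xi).
$$
By \eqref{eq:growth}, the integral is at most $m_N|\z|^{-N}M_\infty(1,p)$ in modulus. This gives the asserted estimate.

It suffices to check that $P_\om(E_Np)=p$ for $p(z)=z^n$ with $n\le N$. In this case
$$
E_Np(\z)=(1-|\z|^{2N})\z^n+m_{n+N}\,\varphi(\z)\,\overline\z^{\,-n}.
$$
Both terms are radial multiples of $\z^n$, so $\int_\D E_Np(\z)\overline\z^{\,k}\,d\mu(\z)$ vanishes for $k\ne n$. For $k=n$ it equals $(m_n-m_{n+N})+m_{n+N}=m_n$. Now use \eqref{eq:P}.
\end{proof}

To pass from polynomials to Bloch functions we use the classical device of writing a convex sequence as a superposition of Fej\'er multipliers \cite[Chapter~V]{Zyg}. For the sequence $1/n$ it reads
\begin{equation}\label{eq:fejer}
\sum_{N=n+1}^\infty\frac2{N^2-1}\left(1-\frac nN\right)=\left(\frac1n+\frac1{n+1}\right)-\frac n{n(n+1)}=\frac1n,\quad n\in\N,
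\end{equation}
because both sums telescope.

\begin{proof}[Proof of Theorem~\ref{th:onto}]
(iv)$\Rightarrow$(i). Take $K$ as in \eqref{eq:M}, and let $\|f\|_\B\le1$. Consider the Fej\'er means of $zf'(z)$,
$$
p_N(z)=\sum_{n=1}^{N-1}\left(1-\frac nN\right)n\widehat f(n)z^n,\quad N\ge2.
$$
The Fej\'er kernel is nonnegative and has mean one, so $M_\infty(r,p_N)\le M_\infty(r,f')\le1/(1-r)$. Then \eqref{eq:growth}, with $r=1-\frac1N$ and $R=1$, gives $M_\infty(1,p_N)\le4N$.

Fix $\z\in\D\setminus\{0\}$ and put $\delta=1-|\z|$. We have $1-|\z|^{2N}\le\min\{2N\delta,1\}$ and $|p_N(\z)|\le\min\{4N,1/\delta\}$. Also $(N\delta)^2|\z|^N\le(N\delta)^2e^{-N\delta}\le1$. Hence Lemma~\ref{le:preimage} yields
$$
|E_Np_N(\z)|\le(8+16K)\min\{N^2\delta,1/\delta\}\le24K\min\{N^2\delta,1/\delta\}.
$$
Since $2/(N^2-1)\le3/N^2$ for $N\ge2$, it follows that
$$
\sum_{N=2}^\infty\frac2{N^2-1}|E_Np_N(\z)|\le72K\int_0^\infty\min\left\{\delta,\frac1{x^2\delta}\right\}dx=144K.
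$$
Therefore
$$
h=f(0)+\sum_{N=2}^\infty\frac2{N^2-1}E_Np_N
$$
satisfies $\|h\|_{L^\infty}\le145K$, and by dominated convergence the Maclaurin coefficients of $P_\om(h)$ may be computed term by term. The constant term is $f(0)$. For $n\ge1$ the $n$-th coefficient is $\widehat f(n)$, by Lemma~\ref{le:preimage} and \eqref{eq:fejer}. Thus $P_\om(h)=f$.

(i)$\Rightarrow$(ii)$\Rightarrow$(iii). Write $g=P_\om(h)$ with $\|h\|_{L^\infty}\le C\|g\|_\B$ and apply \eqref{eq:pair} to get (ii). Then (iii) follows because $[g,f]_r=\overline{[f,g]_r}$.

(iii)$\Rightarrow$(iv). For $n,J\in\N$ let $q(z)=\sum_{k=1}^Jz^{2^kn}$. Then
$$
|zq'(z)|\le\sum_{k=1}^J2^kn|z|^{2^kn}\le2\sum_{k=1}^J\ \sum_{2^{k-1}n<l\le2^kn}|z|^l\le\frac{2|z|}{1-|z|},
$$
so $\|q\|_\B\le4$. Moreover, $M_1(s,q)\le M_2(s,q)\le\sqrt J\,s^{2n}$, so $\|q\|_{A^1_\om}\le\sqrt J\,m_n$. The choice $f=g=q$ in (iii) gives
$$
Jm_{2^Jn}\le\sum_{k=1}^Jm_{2^kn}=\langle q,q\rangle_{A^2_\om}\le4C\sqrt J\,m_n.
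$$
For $J\ge64C^2$ this implies \eqref{eq:M} with $K=2^J$. Hence $\om\in\M$ by Lemma~\ref{le:weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:both}]
Each of (i), (ii) and (iii) is the conjunction of the statements with the same number in Theorems~\ref{th:bounded} and~\ref{th:onto}. For (i) this uses the open mapping theorem. So each of them is equivalent to (v), and (v) is equivalent to (iv) by Lemma~\ref{le:weights}(iii).
\end{proof}

\section{Further comments}\label{sec:comments}

\subsection{The kernel estimate}
Lemma~\ref{le:kernel} gives the correct order of growth. Indeed, Hardy's inequality $\sum_n|\widehat f(n)|/(n+1)\le\pi\|f\|_{H^1}$ \cite[Chapter~3]{Duren}, applied to $F_\rho$, shows that $\sum_{n\ge1}\rho^n/m_n\le2\pi M_1(\rho,F)$ for every radial weight. Hence $\rho M_1(\rho,B')\asymp B(\rho)-B(0)$ for $\om\in\DD$. The lemma gives no pointwise information, so it does not replace the bounds of \cite{PRWW,LW} in questions such as the weak-type estimate in \cite{LW}.

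\subsection{The constants}
The function $x\mapsto\log m_x$ is convex by H\"older's inequality. Hence, for $k\in\N$,
$$
\frac{k(m_k-m_{k+1})}{m_k}\le k\log\frac{m_k}{m_{k+1}}\le2\log\frac{m_{k/2}}{m_k}\le2\log\Lambda.
$$
Inserting this in \eqref{eq:b} replaces $1+\Lambda$ by $1+2\log\Lambda$ in Lemma~\ref{le:kernel}. Thus $\Lambda$ determines the norm of the projection up to a logarithmic factor:
$$
\Lambda/e\le\|P_\om\|_{L^\infty\to\B}\le1+2\Lambda(1+2\log\Lambda).
$$
Finally, the map $f\mapsto h$ in the proof of Theorem~\ref{th:onto} is linear. So for $\om\in\M$ it is a right inverse of $P_\om$ from $\B$ to $L^\infty$ of norm at most $145K$, where $K$ is any integer satisfying \eqref{eq:M}.

\begin{thebibliography}{99}

\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Le} V.~A.~Le, \emph{On the Bergman projections acting on $L^\infty$ in the unit ball $\mathbb B_n$}, arXiv:1912.02307.

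\bibitem{LW} Y.~Li and Z.~Wang, \emph{Strong and weak-type estimates for radial weighted Bergman projections}, arXiv:2607.10742.

\bibitem{Pel16} J.~\'A.~Pel\'aez, \emph{Small weighted Bergman spaces}, Proceedings of the Summer School in Complex and Harmonic Analysis, and Related Topics, University of Eastern Finland, 2016.

\bibitem{PelNotes} J.~\'A.~Pel\'aez, \emph{Bergman projection induced by radial weight acting on $L^\infty(\D)$}, lecture notes, \url{https://math.auth.gr/wp-content/uploads/2023/06/Notes-1.pdf}.

\bibitem{PR16} J.~\'A.~Pel\'aez and J.~R\"atty\"a, \emph{Two weight inequality for Bergman projection}, J. Math. Pures Appl. \textbf{105} (2016), 102--130.

\bibitem{PR21} J.~\'A.~Pel\'aez and J.~R\"atty\"a, \emph{Bergman projection induced by radial weight}, Adv. Math. \textbf{391} (2021); arXiv:1902.09837. References are to the arXiv version.

\bibitem{PRWW} A.~Pennanen, J.~R\"atty\"a, S.~Wang and F.~Wu, \emph{Optimal off-diagonal upper estimates for Bergman reproducing kernels}, arXiv:2607.19959.

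\bibitem{Per} A.~Per\"al\"a, \emph{General fractional derivatives and the Bergman projection}, Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 903--913.

\bibitem{Zhu} K.~Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed., Amer. Math. Soc., Providence, 2007.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
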